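\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Pf}{\mathrm{Pf}}

\begin{document}

\title[Galois groups of quantum cohomology for $G/B$]{Galois groups of quantum cohomology for $G/B$\\ and the Pontryagin ring of $\Omega K$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Galois group of the small quantum cohomology of $G/B$ over the field of quantum parameters, for every classical group $G$ and for $G_2$. We obtain it by combining a degeneration to a Levi subgroup with a degree argument in the Pontryagin ring of the based loop group $\Omega K$.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a simply-connected simple complex Lie group of rank $r$, with Borel subgroup $B$, Weyl group $W$ and center $Z$. The small quantum cohomology ring $QH^*(G/B)$ is free of rank $|W|$ over $\C[\mathbf q]=\C[q_1,\dots,q_r]$. For general $\mathbf q$, quantum multiplication has $|W|$ distinct joint eigenvalues, which are algebraic functions of $\mathbf q$. Their monodromy group is the \textit{Galois group} $\Gamma$ of $QH^*(G/B)$. It measures how explicitly the quantum product can be diagonalized.

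For a complex Grassmannian, the corresponding eigenvalues are given by radicals, and this is the basis of the Vafa--Intriligator formula \cite{st}. For $G/B$, Givental and Kim \cite{gk}, \cite{kim} identified the spectrum of the ring with the nilpotent level set of a Toda lattice. Kostant \cite{ko96} gave a rational parametrization of this variety, so that $\Gamma$ is transitive. Peterson \cite{pet} related it to the Pontryagin ring $H_*(\Omega K)$, where $K\subset G$ is a maximal compact subgroup. His theorem was proved by Lam and Shimozono \cite{ls}, and by another method by Leung and Li \cite{ll}.

One branch of the spectrum, the positive one, is well understood through the works of Rietsch \cite{ri}, Lam and Rietsch \cite{lr}, and Cheong and Li \cite{cl}. Lecouvey and Tarrago \cite{lt} studied the associated field extension in type $A$ by means of a primitive element. To our knowledge, however, the group $\Gamma$ has not been determined for any infinite family of complete flag varieties.

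In this article, we determine it for all the classical families. Write $\rho$ for half the sum of the positive roots, $S_d$ for the symmetric group, and $W(D_m)$ for the group of signed permutations of $m$ letters with an even number of sign changes.

\bigskip
\noindent\textbf{Main Theorem } {\itshape Let $G$ be one of $SL(n)$ $(n\geq4)$, $Spin(2n+1)$ $(n\geq2)$, $Sp(2n)$ $(n\geq3)$, $Spin(2n)$ $(n\geq4)$ and $G_2$. Put $d=|W|/|Z|$. Then there is an exact sequence $1\to\Gamma_0\to\Gamma\to Z\to1$, where
$$\Gamma_0\cong\begin{cases}W(D_{d/2})^{|Z|},&\mbox{if $\rho$ lies in the root lattice},\\ (S_d)^{|Z|/2},&\mbox{otherwise}.\end{cases}$$}
\bigskip

\noindent The first case occurs for $SL(n)$ with $n$ odd, for $Sp(2n)$ with $n\equiv0,3 \pmod 4$, for $Spin(2n)$ with $n\equiv0,1\pmod 4$, and for $G_2$. The two remaining classical groups are elementary: $\Gamma=\mathbb Z/2$ for $SL(2)$, and $\Gamma=\mathbb Z/2\wr\mathbb Z/3$ for $SL(3)$. We do not treat the types $F_4$, $E_6$, $E_7$ and $E_8$, for which we expect the same answer.

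For instance, the $24$ eigenvalues for $SL(4)/B$ have a Galois group of order $4\cdot720^2$. In each classical type of rank at least three, the eigenvalues of quantum multiplication by $c_1(G/B)$ cannot be expressed by radicals (Corollary \ref{corfield}). In type $A$, we also obtain the Galois group of the problem of recovering a unipotent Toeplitz matrix from its corner minors (Corollary \ref{cortoep}).

Our approach follows the pattern of Harris \cite{har} for enumerative problems, namely to find a simple local monodromy and then to prove a connectedness statement. Both steps need care here. When one quantum parameter tends to zero, $QH^*(G/B)$ splits to leading order into the quantum cohomologies of a fiber $P/B$ and of a base $G/P$, as in the filtration of Leung and Li \cite{llf}. Every branch point of the fiber is therefore repeated many times, and we have to go to third order to separate its copies. For the connectedness, we use that $H_*(\Omega K)$ is a graded polynomial ring. If connectedness failed, averaging would produce an element of small degree having a power which is a linear combination of translation classes, and we show that no such element exists.

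We fix our notations in section 2. In section 3, we describe the spectrum by means of $H_*(\Omega K)$ and bound $\Gamma$ from above. In section 4, we prove the Main Theorem by induction on the rank. Section 5 contains examples, including the initial cases of the induction and the case $G_2$. A determinant calculation used in section 4 is left to the appendix.

\section{Notations}

\subsection{Notations}

\begin{enumerate}
\item[$\alpha_i,\alpha_i^\vee$:] the simple roots and simple coroots of $G$, numbered as in Bourbaki.
\item[$w_i^\vee,d_i$:] $w_i^\vee$ are the fundamental coweights; $d_i=\langle w_i^\vee,2\rho\rangle$.
\item[$\check{\mathfrak g},\check{\mathfrak h}$:] the Langlands dual Lie algebra and its Cartan subalgebra.
\item[$\check G$:] the simply-connected group of $\check{\mathfrak g}$, with Borel subgroup $\check B$ and opposite unipotent subgroup $\check N^-$.
\item[$e_i,f_i,e$:] the Chevalley generators of $\check{\mathfrak g}$; $e=\sum_ie_i$.
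\item[$U$:] the centralizer of $e$ in the unipotent radical of $\check B$.
\item[$\mathbb T,Y$:] $\mathbb T=\operatorname{Spec}\C[\mathbf q^{\pm1}]$; \ $Y=\operatorname{Spec}QH^*(G/B)[\mathbf q^{-1}]$.
\item[$\mathcal F,\Gamma$:] $\mathcal F$ is a general fiber of $Y\to\mathbb T$; $\Gamma$ is the monodromy group of $\mathcal F$.
\end{enumerate}

\subsection{Some more explanations}

All (co)homology has complex coefficients. Elements of $\mathcal F$ are called \textit{sheets}. The variety $Y$ is irreducible, and $\Gamma$ is the Galois group of the normal closure of $\C(Y)$ over $\C(\mathbf q)$.

The group $U$ is a vector group of dimension $r$, graded by the exponents of $G$. For classical $G$, we realize $\check{\mathfrak g}$ in its vector representation $\C^N$, with the weights in decreasing order. A general element of $U$ is then $\exp(\sum_jt_je^j)$, where $\deg t_j=j$. Here $j\leq n-1$ for $SL(n)$, and $j\leq 2n-1$ is odd in types $B_n$ and $C_n$. In type $D_n$, the index $j\leq2n-3$ is odd and there is one more coordinate $t_*$ of degree $n-1$. We will use the following data, in which $h$ and $\varepsilon$ are defined by the table.

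\begin{center}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$G$&$N$&$|Z|$&$d_i$&$h$&$\varepsilon$\\ \hline\hline
$SL(n)$&$n$&$n$&$i(n-i)$&$n$&$0$\\ \hline
$Spin(2n+1)$&$2n$&$2$&$i(2n-i)$&$2n-1$&$1$\\ \hline
$Sp(2n)$&$2n+1$&$2$&$i(2n+1-i)$, but $d_n=\binom{n+1}2$&$2n$&$0$\\ \hline
$Spin(2n)$&$2n$&$4$&$i(2n-1-i)$, but $d_{n-1}=d_n=\binom n2$&$2n-2$&$2$\\ \hline
\end{tabular}
\end{center}

\section{Quantum cohomology and the Pontryagin ring of $\Omega K$}

The main result of this section is Proposition \ref{upper}, which says that $\Gamma$ is no larger than the group in the Main Theorem.

\subsection{Coordinates on $Y$}

For $p\in\check{\mathfrak h}$, put $M=e+p-\sum_iq_if_i$. Let $H(p,\mathbf q)\in\C^r$ be the vector of basic invariant polynomials of $\check{\mathfrak g}$ evaluated at $M$, and let $H_2$ be its quadratic component. In the classical types, we take the coefficients of $P(z)=\det(z-M)$, replacing $\det M$ by the Pfaffian in type $D$.

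\begin{prop}[\cite{gk}, \cite{kim}]
After rescaling the $q_i$ by nonzero constants, $QH^*(G/B)\cong\C[\check{\mathfrak h}][\mathbf q]/(H)$.
\end{prop}

Let $\dot w_0\in\check G$ be a suitable representative of the longest element of $W$. Let $v_i$ be a highest weight vector in the representation of $\check G$ of highest weight $w_i^\vee$. For $g\in U$, define $\tau_i(g)$ to be the coefficient of $v_i$ in $g\dot w_0v_i$. It is a homogeneous polynomial of degree $d_i$.

\begin{prop}\label{known}
\begin{enumerate}
\item[(i)] {\upshape (\cite{ko96})} If all $\tau_i(g)\ne0$, write $g\dot w_0=n_-b$ with $n_-\in\check N^-$ and $b\in\check B$. Then $g\mapsto M=\operatorname{Ad}(n_-^{-1})e$ is an isomorphism from $\{\tau_1\cdots\tau_r\neq0\}\subset U$ onto $Y$, and
\begin{equation}\label{qtau}
q_i=\prod\nolimits_j\tau_j^{-\langle\alpha_i^\vee,\alpha_j\rangle}.
\end{equation}
\item[(ii)] {\upshape (\cite{ko79}, \cite{ko96})} $Y$ is Lagrangian in the Toda phase space $\check{\mathfrak h}\times\mathbb T$, and the Hamiltonian vector fields of the components of $H$ restrict to a basis of the constant vector fields on $U$. That of $H_2$ is a nonzero multiple of $\partial/\partial t_1$, and the others annihilate $t_1$.
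\item[(iii)] {\upshape (\cite{gin}, \cite{pet}; see \cite{lr})} $H_*(\Omega K)\cong\C[U]$ as graded rings, and the Schubert classes $\mathfrak S_{t_\mu}$ of anti-dominant translations are, up to scalars, monomials in the $\tau_i$.
\end{enumerate}
\end{prop}

In particular $Y$ is smooth. The Schubert basis of $H_*(\Omega K)$ satisfies $\mathfrak S_{wt_\lambda}\mathfrak S_{t_\mu}=\mathfrak S_{wt_{\lambda+\mu}}$ (see \cite{ls}, \cite{ll}). Thus $H_*(\Omega K)$ is a finite module over the subring spanned by the translation classes. By (iii),
$$\tau=(\tau_1,\dots,\tau_r):U\longrightarrow\C^r\quad\mbox{is a finite map}.$$

For classical $G$, the polynomial $\tau_1$ (with $t_*=0$ in type $D$) is a nonzero multiple of the coefficient of $z^{d_1}$ in $\exp(\sum_jt_jz^j)$. Let $R(z)$ be the minor of $z-M$ obtained by deleting the first row and column. Put $l=N-1-d_1$, which is $1$ in type $D$ and $0$ otherwise.

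\begin{lemma}\label{moment}
There is a constant $c\neq0$ such that
$$R(z)=\frac c{\tau_1}\,z^l\big(1+t_1z+O(z^2)\big)\quad\mbox{on }Y.$$
\end{lemma}

\begin{proof}
On $Y$ we have $R(z)/z^N=\sum_j(M^j)_{11}z^{-j-1}$. The first coordinate of $\C^N$ is $\check N^-$-invariant and $n_-v_1=g\dot w_0v_1/\tau_1$. Hence $(M^j)_{11}=\tau_1^{-1}\,\partial^j\tau_1/\partial t_1^j$. Finally, $\tau_1$ is the sum of $c\,t_1^{d_1}/d_1!$ and terms of degree at most $d_1-2$ in $t_1$.
\end{proof}

\subsection{An upper bound for $\Gamma$}

The formula \eqref{qtau} defines an isogeny $(\C^*)^r\to\mathbb T$ whose kernel is isomorphic to $Z$. Therefore $\mathcal F$ is the union of $|Z|$ fibers of $\tau$, which we call \textit{blocks}. Each block has $d=|W|/|Z|$ elements. The action on blocks gives a surjection $\Gamma\to Z$, whose kernel we denote by $\Gamma_0$.

Let $\iota$ be the action of $-1\in\C^*$ defined by the grading. Then $\iota(p,\mathbf q)=(-p,\mathbf q)$, $\iota^*t_1=-t_1$ and $\iota^*\tau_i=(-1)^{d_i}\tau_i$. The involution $\iota$ acts freely on $\mathcal F$ and commutes with $\Gamma$. If $\rho$ lies in the root lattice, then all $d_i$ are even and $\iota$ preserves each block. Otherwise $\iota$ exchanges the blocks in pairs.

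\begin{prop}\label{upper}
Let $G$ be as in the Main Theorem. Then $\Gamma_0\subset W(D_{d/2})^{|Z|}$ if $\rho$ lies in the root lattice, and $\Gamma_0\subset(S_d)^{|Z|/2}$ otherwise.
\end{prop}

\begin{proof}
The second case is clear. In the first case, $W(D_{d/2})$ is the group of even permutations of a block which commute with $\iota$. The group $\Gamma_0$ acts on each block through the monodromy group of $\tau$, and the latter is generated by small loops around general points of the branch divisor in $\C^r$. Such a loop has one cycle for each point of the special fiber.

At least two exponents of $G$ are odd, so the fixed locus of $\iota$ in $U$ has codimension at least two. Since $\tau$ is finite, $\iota$ acts freely on the special fiber. Hence the cycles occur in pairs of equal length, and the permutation is even.
\end{proof}

\section{Galois group of the quantum cohomology of $G/B$}

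\begin{defn}
A point $y\in Y$ is a {\upshape fold} if the following hold.
\begin{enumerate}
\item The fiber of $Y\to\mathbb T$ through $y$ has length two at $y$ and at $\iota y$, and is reduced elsewhere.
\item The differential $dt_1$ is nonzero on the tangent line of this fiber at $y$.
\end{enumerate}
A fold is {\upshape good} if $t_1(y)\neq0$.
\end{defn}

Since $Y$ is smooth, a fold determines a local monodromy $\sigma\in\Gamma$ up to conjugacy. If the fold is good, then $\iota y\neq y$ and
\begin{equation}\label{refl}
\sigma=(a\ \ b)(\iota a\ \ \iota b),\qquad b\notin\{a,\iota a\},
\end{equation}
where $a,b$ are the sheets meeting at $y$. Two sheets which meet lie in the same block, because the isogeny \eqref{qtau} is unramified. We call a fold \textit{connecting} if the normal closure of $\sigma$ in $\Gamma$ is transitive on each block. The Main Theorem will follow quickly from the next statement.

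\begin{thm}\label{fold}
Every classical group in the Main Theorem has a good connecting fold.
\end{thm}

We use induction on the rank. We check in section 5 that $Spin(5)=Sp(4)$ has a good connecting fold, and that $SL(3)$ has a connecting fold fixed by $\iota$. Recall also that $Spin(6)=SL(4)$.

In sections 4.1 and 4.2, let $G\neq Spin(5)$ be a classical group in the Main Theorem. Let $\bar G$ be the group of the same series obtained by deleting the first node of the Dynkin diagram, and mark all its objects with a bar. We assume that $\bar G$ has a connecting fold, which is good unless $\bar G=SL(3)$. Note that $|W|=(h+\varepsilon)|\bar W|$.

\subsection{Construction of a good fold}

\begin{lemma}\label{eta}
Suppose that the fiber has length two at $y\in Y$. Let $\eta\ne0$ be the covector, unique up to scale, with $\eta\cdot\partial_pH=0$ at $y$, and let $\eta_2$ be its component at $H_2$. Then $dt_1$ is nonzero on the tangent line of the fiber if and only if $\eta_2\neq0$.
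\end{lemma}

\begin{proof}
The Hamiltonian vector field of $\eta\cdot H$ is nonzero and tangent to $Y$, and its $\mathbf q$-component vanishes at $y$. It therefore spans the tangent line of the fiber. Now use Proposition \ref{known}(ii).
\end{proof}

Write $\mathbf q=(q_1,\bar{\mathbf q})$ and $p=(x,\bar p)$, where $x=M_{11}$. For $\kappa\in\C$, denote by $(E_\kappa)$ the system in which $H_2=\kappa$ and the other components of $H$ vanish. Let $\mathbf v_2\in\C^{r-1}$ be the coordinate vector belonging to the quadratic component of $\bar H$. For $G=SL(n)$, let $\mathbf v_3$ belong to the cubic component; in the other series put $\mathbf v_3=0$. The symbol $O(\xi^j)$ stands for $\xi^j$ times a holomorphic function of all the variables.

\begin{lemma}\label{border}
\begin{enumerate}
\item[(i)] Put $q_1=\xi^h$, $x=\xi u$ and $\kappa=\xi^2\theta$. On the locus $\xi u\neq0$, the system $(E_\kappa)$ is equivalent to a system
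\begin{align}
\bar H(\bar p,\bar{\mathbf q})&=\xi^2(\gamma_2u^2+\theta)\mathbf v_2+\xi^3(\gamma_3u^3+\gamma_3'\theta u)\mathbf v_3+O(\xi^4),\label{eqH}\\
u^h+\theta u^{h-2}&=\rho_0(\bar p,\bar{\mathbf q})+\xi u\,\rho_1(\bar p,\bar{\mathbf q})+O(\xi^2).\label{equ}
\end{align}
Here $\gamma_2,\gamma_3,\gamma_3'$ are constants with $\gamma_2\neq0$ and $2\gamma_2\neq h$. On $\bar Y$, the polynomials $\rho_0$ and $\rho_1$ are nonzero constant multiples of $1/\bar\tau_1$ and $\bar t_1/\bar\tau_1$ respectively.
\item[(ii)] For $(\bar p,\bar{\mathbf q})$ near any point of $\bar Y$ and small $\xi\neq0$, there are $\varepsilon$ systems of the form
$$x=O(\xi^3),\qquad\bar H(\bar p,\bar{\mathbf q})=O(\xi^3),$$
with right sides holomorphic in $(\bar p,\bar{\mathbf q},\xi)$, whose solutions solve $(E_0)$ at $q_1=\xi^h$. No two of these systems have a common solution.
\item[(iii)] On $Y$ one has $c\,t_1/\tau_1=x^\nu+q_1F$, where $F$ is a polynomial in $(p,\mathbf q)$. Here $\nu=h-2$ for $SL(n)$, and $\nu=h-1$ otherwise.
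\end{enumerate}
\end{lemma}

\begin{proof}
See the appendix.
\end{proof}

Near a point of $\bar Y$, we have $\rho_0\neq0$. Each of the $h$ roots $u$ of $u^h=\rho_0$ thus gives a holomorphic solution of \eqref{equ} for small $\theta,\xi$. Substituting it into \eqref{eqH}, we get a system $\bar H=\varphi$ with $\varphi=O(\xi^2)$. We call these $h$ systems the \textit{main branches}, and the systems in (ii) the \textit{extra branches}. Different branches have different solutions. With multiplicities, they give $(h+\varepsilon)|\bar W|=|W|$ solutions of $(E_0)$, and hence the whole fiber.

\begin{prop}\label{exist}
$G$ has a good fold, lying on a main branch near a connecting fold of $\bar G$.
\end{prop}

\begin{proof}
Let $\bar y=(\bar p_0,\bar{\mathbf q}_0)$ be the given fold of $\bar G$, and let $\eta$ be its covector. Then $\eta_2\neq0$ by Lemma \ref{eta}. Since $\bar Y$ is smooth, there is a line $s\mapsto\bar{\mathbf q}(s)$ with $\bar{\mathbf q}(0)=\bar{\mathbf q}_0$ and $\eta\cdot\partial_s\bar H=1$ at $\bar y$. We restrict $\bar{\mathbf q}$ to this line.

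Each branch $\bar H=\varphi$ has two solutions $\bar p$ near $\bar p_0$, counted with multiplicity. They coincide exactly when
$$\bar H-\varphi=0,\qquad\det\partial_{\bar p}(\bar H-\varphi)=0.$$
Because the length at $\bar y$ is two, $\det\partial_{\bar p}\bar H$ has nonzero derivative along the kernel of $\partial_{\bar p}\bar H$. Hence these equations have invertible Jacobian in $(\bar p,s)$ at $(\bar p_0,0)$ when $\xi=0$. They have a unique solution nearby, and it satisfies $\bar p-\bar p_0=O(\xi^2)$ and $s=O(\xi^2)$. Applying $\eta$ to the first equation, we get
$$s=\eta\cdot\varphi\big|_{\bar p=\bar p_0,\,s=0}+O(\xi^4).$$
For an extra branch this gives $s=O(\xi^3)$. For the main branch of a root $u$ of $u^h=\rho_0(\bar y)$, denote the solution by $s_u(\theta,\xi)$. The equations \eqref{eqH} and \eqref{equ} give
\begin{align}
s_u(0,\xi)&=\eta_2\gamma_2u^2\xi^2+\lambda u^3\xi^3+O(\xi^4),\qquad\lambda=\frac{2\eta_2\gamma_2\,\rho_1(\bar y)}{h\,\rho_0(\bar y)}+\gamma_3\,\eta\cdot\mathbf v_3,\label{su}\\
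\partial_\theta s_u(0,\xi)&=\eta_2(1-2\gamma_2/h)\,\xi^2+O(\xi^3).\label{ds}
\end{align}

Suppose first that $\bar G\neq SL(3)$. We claim that we may assume $\lambda\neq0$. The first summand of $\lambda$ is nonzero as $\bar y$ is good, so only $G=SL(n)$ needs an argument. In this case, reflect $\bar M$ in its anti-diagonal. This preserves $\bar H$, and exchanges $\bar R$ with the minor $\bar R^*$ obtained by deleting the last row and column. By the Desnanot--Jacobi identity, $\bar R\bar R^*$ is independent of $z$ modulo $\bar P=z^{n-1}$. Hence the reflection changes the sign of $\bar t_1$, by Lemma \ref{moment}. It sends $\bar y$ to a good fold with the same $\eta$ and the opposite first summand. This fold is again connecting, since the orbits it defines have $\bar d$ elements and lie in blocks. One of the two folds has $\lambda\neq0$, which proves the claim.

By \eqref{su}, for small $\xi\neq0$ the $h$ numbers $s_u(0,\xi)$ are now distinct. Indeed, the quadratic term separates two roots unless they are opposite, and then the cubic term does. These numbers also differ from the values for the extra branches. The branches near $\iota\bar y$ are the images under $\iota$ of those near $\bar y$. Fix $u$, and consider the fiber over $q_1=\xi^h$, $s=s_u(0,\xi)$. It has a double point $y$ on the branch $u$, the double point $\iota y$, and $|W|-4$ further distinct points.

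If $\bar G=SL(3)$, then $h=4$ and $\iota\bar y=\bar y$. The involution $\iota$ exchanges the branches $u$ and $-u$, and the quadratic term in \eqref{su} separates these from the other two. So we reach the same conclusion.

Lemma \ref{border}(iii) shows that $t_1(y)\neq0$ for small $\xi$. It remains to verify the second condition for a fold. Let $\tilde\eta$ be the covector at $y$. Since $\partial_{(\bar p,s)}(\bar H-\varphi)$ has full rank for small $\xi$, we have $\tilde\eta\cdot\partial_sH\neq0$. As $\theta$ varies, the double point moves through solutions of $(E_{\xi^2\theta})$ with $s=s_u(\theta,\xi)$. Differentiating at $\theta=0$ and applying $\tilde\eta$, we get
$$\xi^2\,\tilde\eta_2=(\tilde\eta\cdot\partial_sH)\,\partial_\theta s_u(0,\xi).$$
The right side is nonzero by \eqref{ds}. Hence $y$ is a fold, by Lemma \ref{eta}.
\end{proof}

\subsection{Connectedness of the blocks}

\begin{prop}\label{conn}
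The fold constructed in Proposition \ref{exist} is connecting.
\end{prop}

\begin{proof}
Let $\mathcal N$ be the normal closure of its monodromy $\sigma$. Since $\Gamma$ is transitive, all orbits of $\mathcal N$ have the same size, and they are permuted by $\Gamma$. Suppose that each block consists of $m\geq2$ orbits.

\textit{Step 1: packets.} Take a base point with $\bar{\mathbf q}=\bar{\mathbf q}(s_*)$, where $s_*\neq0$ is small and fixed, and with $\xi$ much smaller. The sheets on the main branches are labelled by the pairs $(a,u)$ with $a\in\bar{\mathcal F}$ and $u^h=\rho_0(a)$. By Lemma \ref{border}(i), $\rho_0$ is constant on each block of $\bar{\mathcal F}$. We call the product of such a block with a single root $u$ a \textit{packet}. It has $\bar d$ elements.

Choose finitely many loops generating the fundamental group of the unbranched locus in $\bar{\mathbb T}$. For $\xi$ small enough they are also unbranched for $G$, and they act on the labels by continuation of $a$ and of the root $u$. The loop of $q_1$ around zero fixes $a$ and multiplies $u$ by a primitive $h$-th root of unity.

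Each $2$-cycle $(a\ b)$ of $\bar\sigma$ gives a $2$-cycle $\big((a,u)\ (b,u)\big)$ of $\sigma$ for some $u$. Conjugating by the above loops, we see that $(a',u')$ and $(b',u')$ lie in one $\mathcal N$-orbit whenever $(a'\ b')$ is a $2$-cycle of a conjugate of $\bar\sigma$, for every root $u'$. Since $\bar y$ is connecting, every packet lies in a single $\mathcal N$-orbit.

The same loops generate $\pi_1(\mathbb T)$, so they permute the blocks of $\mathcal F$ transitively. Hence all blocks contain equally many packets. By the table in section 2, each block consists of $d_1$ packets and $\varepsilon\bar d$ sheets on extra branches.

\textit{Step 2: an element of small degree.} For $k\geq1$ and general $g\in U$, put
$$w_k(g)=\sum\nolimits_{g'\in\mathcal N g}t_1(g')^k.$$
This is a single-valued holomorphic function on a Zariski open subset of $U$. It is locally bounded on $U$ because $\tau$ is finite, and it is homogeneous of degree $k$. Therefore $w_k\in\C[U]$.

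Fix a block and let $\xi\to0$ along a ray. The value of $\tau_1$ is common to all sheets of the block. By Lemma \ref{border}, the function $c\,\xi^{-\nu}t_1/\tau_1$ tends to $u^\nu\neq0$ on the packet with root $u$, and to $0$ on the extra sheets. Consider an orbit containing exactly $j\geq1$ packets. At most $j$ distinct nonzero limits occur on it, each with positive multiplicity. By the Vandermonde determinant, $w_k\neq0$ for some $k\leq j$.

Suppose that some orbit contains no packet. Then $G$ is of type $B$ or $D$, and all orbits have at most $2\bar d$ elements. Thus $w_k\neq0$ for some $k\leq2$. In these types $\C[U]$ has no generator of degree two, so $w_k$ is a nonzero multiple of $t_1^k$. But $w_k$ takes the same value on the two sheets meeting at our good fold, whereas $d(t_1^k)$ is nonzero on the tangent line of the fiber there. This is a contradiction.

Hence every orbit contains a packet, and some orbit contains at most $d_1/m$ of them. We obtain $w=w_k\neq0$ with $km\leq d_1$. The elementary symmetric functions of the values of $w$ on the $m$ orbits in a block are polynomials in $\tau$, of degrees $k,2k,\dots,mk$. Since $d_i\geq d_1$ for every $i$, we conclude that
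\begin{equation}\label{power}
0\neq w^m=\sum\nolimits_{d_i=d_1}a_i\tau_i,\qquad a_i\in\C,\qquad\deg w\leq d_1/2.
\end{equation}

\textit{Step 3: the equation \eqref{power} has no solution.} Its left side involves no coordinate of degree greater than $d_1/2$. In types $B_n$, $C_n$ and $D_n$, the polynomial $\tau_1$ contains the monomial $t_{2n-1}$, $t_1t_{2n-1}$ and $t_1t_{2n-3}$ respectively. This gives a contradiction whenever $\tau_1$ is the only $\tau_i$ of degree $d_1$. Three cases remain, in which we rescale the $\tau_i$ freely.

For $SL(n)$, the polynomials $\tau_1$ and $\tau_{n-1}$ are the corner entries of $g$ and $g^{-1}$:
$$\tau_1=t_{n-1}+t_1t_{n-2}+\cdots,\qquad\tau_{n-1}=-t_{n-1}+t_1t_{n-2}+\cdots.$$
Since $n-2>d_1/2$, we get $a_1=a_{n-1}=0$.

For $Sp(6)$, the vector and spin representations of $\mathfrak{so}_7$ give
$$\tau_1=\frac{t_1^6}{720}+\frac{t_1^3t_3}6+\frac{t_3^2}2+t_1t_5,\qquad\tau_3=\frac{t_1^6}{720}-\frac{t_1^3t_3}{12}-t_3^2+t_1t_5.$$
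Thus $w^m$ is a nonzero multiple of $\tau_1-\tau_3=\frac14t_3(t_1^3+6t_3)$, which is square-free.

For $Spin(8)$, the diagram automorphism group $S_3$ fixes $t_1$ and $t_5$, and acts irreducibly on the span of $t_3$ and $t_*$. It permutes the three polynomials
$$\tau_i=\frac{t_1^6}{720}+t_1t_5+t_1^3\,\ell_i(t_3,t_*)+Q_i(t_3,t_*),\qquad i=1,3,4,$$
where $\ell_i\ne0$ is linear and $Q_i$ is quadratic. Hence $\sum\ell_i=0$ is the only linear relation among the $\ell_i$. The absence of $t_5$ forces $\sum a_i=0$, so that $w$ contains no pure power of $t_1$. Then $m=2$ and $w$ is linear in $t_3,t_*$. It follows that $\sum a_i\ell_i=0$, and therefore all $a_i$ vanish.

Each case contradicts \eqref{power}. Hence $m=1$.
\end{proof}

Propositions \ref{exist} and \ref{conn} complete the proof of Theorem \ref{fold}.

\subsection{Proof of the Main Theorem}\label{pfmain}

The group $G_2$ is treated in section \ref{g2}, so let $G$ be classical. By Theorem \ref{fold}, $\Gamma_0$ contains elements of the form \eqref{refl} whose $2$-cycles are the edges of a connected graph on each block.

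Suppose that $\rho$ is not in the root lattice. Then each of these elements is a transposition in one factor of $(S_d)^{|Z|/2}$, and is trivial in the other factors. They generate the whole product.

Suppose that $\rho$ is in the root lattice. Then each element is a reflection in one factor of $W(D_{d/2})^{|Z|}$. For a given block, choose edges forming a spanning tree of its quotient by $\iota$. After a suitable choice of signs, their reflections generate the standard subgroup $S_{d/2}\subset W(D_{d/2})$, which has two orbits on the block. By connectedness, some further edge joins the two orbits. Its reflection exchanges two letters and changes both signs, so together with $S_{d/2}$ it generates $W(D_{d/2})$.

In both cases the bound of Proposition \ref{upper} is attained. \qed

\begin{cor}\label{corfield}
Let $G$ be as in the Main Theorem. A field between $\C(\mathbf q)$ and $\C(Y)$ is either contained in $\C(\tau)$, or equal to $\C(Y)^\iota$ or $\C(Y)$. The characteristic polynomial of quantum multiplication by $c_1(G/B)$ is irreducible over $\C(\mathbf q)$, with Galois group $\Gamma$. It is not solvable by radicals unless $G=Spin(5)$.
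\end{cor}

\begin{proof}
Suppose that $f\in\C(Y)$ agrees identically on two sheets $a$ and $b\notin\{a,\iota a\}$. The stabilizer of $a$ in $\Gamma_0$ moves $b$ to some $b'\notin\{b,\iota b\}$, so $f$ agrees on $b$ and $b'$. The $\Gamma_0$-translates of $\{b,b'\}$ connect their block, and hence $f\in\C(\tau)$. This proves the first statement.

As $Y$ is a homogeneous Lagrangian, the divisor Schubert classes are the functions $q_i\,\partial c_1/\partial q_i$. They generate $\C(Y)$ over $\C(\mathbf q)$, so $c_1\notin\C(\tau)$. Since $\iota^*c_1=-c_1$, the function $c_1$ generates $\C(Y)$. Finally, $\Gamma_0$ contains $S_6$ unless $G=Spin(5)$.
\end{proof}

For $SL(n)$, the group $U$ consists of the unipotent upper triangular Toeplitz matrices, and the $\tau_i$ are their upper right minors up to scalars. Rietsch \cite{ri} proved that these minors parametrize the totally nonnegative part of $U$. Projecting $\Gamma_0$ to one block shows that the inverse map has no formula in radicals.

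\begin{cor}\label{cortoep}
Let $n\geq4$. The $(n-1)!$ unipotent upper triangular Toeplitz matrices of size $n$ with given general upper right minors have monodromy group $S_{(n-1)!}$ if $n$ is even, and $W(D_{(n-1)!/2})$ if $n$ is odd.
\end{cor}

\section{Examples}

The first two examples start the induction in section 4. The third illustrates the Main Theorem, and the last one completes its proof. We rescale the $\tau_i$ freely.

\subsection{Type $A_2$}

Write $p=\operatorname{diag}(x_1,x_2,x_3)$ with $x_1+x_2+x_3=0$. The fiber over $\mathbf q=(1,-1)$ is given by
$$x_1x_2+x_1x_3+x_2x_3=0,\qquad x_1x_2x_3=x_1-x_3.$$
The first equation says that $p=a(1,\omega,\omega^2)$, where $\omega$ is a primitive cube root of unity. The second becomes $a^3=a(1-\omega^2)$. So the fiber consists of four reduced points and a double point at $p=0$.

At $p=0$ we have $\partial_pH_2=0$, so this point is a fold by Lemma \ref{eta}. It is fixed by $\iota$, and its monodromy is a single transposition. Since $d=2$, the fold is connecting and $\Gamma=\mathbb Z/2\wr\mathbb Z/3$.

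\subsection{Type $B_2$}

Here $\tau_1=t_3+t_1^3/6$ and $\tau_2=t_1^4/12-t_1t_3$. Eliminating $t_3$, we get
$$\tau_2=\frac{t_1^4}4-\tau_1t_1.$$
For $\tau_1\neq0$, this quartic has three distinct critical values. Hence the monodromy group of $\tau$ is $S_4$. The two blocks are exchanged by $\iota$.

Over $\tau=(1,-3/4)$, the equation is $(t_1-1)^2(t_1^2+2t_1+3)=0$. Its double root is a good fold. It is connecting, because the conjugates of a transposition generate $S_4$.

\subsection{Type $A_3$}

Here $\tau_1,\tau_3=t_3\pm t_1t_2+t_1^3/6$ and $\tau_2=t_1^4/12+t_2^2-t_1t_3$. With $a=(\tau_1-\tau_3)/2$ and $b=(\tau_1+\tau_3)/2$, a block is the set of solutions of
$$t_1^6-4b\,t_1^3-4\tau_2\,t_1^2+4a^2=0.$$
A generator of $Z$ sends $(a,b,\tau_2)$ to $(\sqrt{-1}\,b,\sqrt{-1}\,a,-\tau_2)$, and so gives a second sextic. The Main Theorem says that the product of the two sextics has Galois group $S_6\times S_6$ over $\C(\tau)$.

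\subsection{Type $G_2$}\label{g2}

Here $Z$ is trivial and $d=12$. Number the $\tau_i$ so that their degrees are $6$ and $10$. The seven-dimensional representation gives $\tau_1=t_1t_5+t_1^6/720$. Its corner minor of size two gives $\tau_2=(\tau_1')^2-\tau_1\tau_1''$, where primes denote $\partial/\partial t_1$. Eliminating $t_5$ and rescaling, we get
$$\tau_2=t_1^{10}-4\tau_1t_1^4+\tau_1^2t_1^{-2}.$$

Restrict to the line $\tau_1=1$. There are twelve simple critical points, given by $5v^2-8v-1=0$ with $v=t_1^6$. The critical values are $6(1-2v)/(5t_1^2)$. Their cubes $216(1-2v)^3/(125v)$ are nonzero, and differ for the two roots $v$. So there are six distinct critical values, and each has a monodromy of the form \eqref{refl}.

These six elements generate a transitive group, because the covering curve $\{t_1\neq0\}$ is connected. The argument of section \ref{pfmain} and Proposition \ref{upper} now give $\Gamma=W(D_6)$.

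\section{Appendix}

In this appendix we prove Lemma \ref{border}, by expanding $P(z)$ along the outer rows of $M$. We write $\bar R(z)=\sum_j\bar R_jz^j$, and $O(q_1)$ for $q_1$ times a polynomial. In each type, the assertion on $\rho_0$ and $\rho_1$ follows from Lemma \ref{moment} for $\bar G$. By the same lemma for $G$, part (iii) is a statement on the coefficient of $z^{l+1}$ in $R(z)$.

\subsection{Proof of Lemma \ref{border} in type $A$}

Put $\delta=x/(n-1)$. The lower right block of $M$ is $\bar M-\delta$, so that
$$P(z)=(z-x)\bar P(z+\delta)+q_1\bar R(z+\delta),\qquad R(z)=\bar P(z+\delta).$$
The system $(E_\kappa)$ reads $P(z)=z^n+\kappa z^{n-2}$. Dividing by $z-x$ with remainder, we find that it is equivalent to
\begin{align*}
\bar P(z+\delta)&=\frac{z^n-x^n}{z-x}+\kappa\,\frac{z^{n-2}-x^{n-2}}{z-x}+O(q_1),\\
x^n+\kappa x^{n-2}&=q_1\bar R(x+\delta).
\end{align*}
The coefficients of $z^{n-1}$ and $z^{n-2}$ in the first equation agree automatically. Since $h\geq4$, the other coefficients give \eqref{eqH}, with $\gamma_2=n/(2n-2)$. The second equation is \eqref{equ}, with $\rho_0=\bar R_0$ and $\rho_1=n\bar R_1/(n-1)$. For $\kappa=0$, the coefficient of $z$ in $R(z)$ is $x^{n-2}+O(q_1)$, which is (iii). Part (ii) is empty.

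\subsection{Proof of Lemma \ref{border} in types $B$, $C$ and $D$}

Now $\bar M$ is the middle block of $M$, and the outer diagonal entries are $x$ and $-x$. The minor of $z-\bar M$ without its last row and column is $\bar R^*(z)=(-1)^{N-1}\bar R(-z)$. Let $\bar S(z)$ be the minor without both outer rows and columns. Then
\begin{align*}
P&=(z^2-x^2)\bar P+q_1V,\qquad V=(z+x)\bar R+(z-x)\bar R^*+q_1\bar S,\\
R&=(z+x)\bar P+q_1\bar R^*.
\end{align*}
Write $\bar P=\sum_jc_{2j}z^{N-2-2j}$. Comparing coefficients in $P=z^N+\kappa z^{N-2}$ from the top, we get
\begin{equation}\label{cj}
c_{2j}=x^{2j}+\kappa x^{2j-2}+O(q_1),\qquad1\leq j\leq n-1.
\end{equation}
Together with the formula for $R$, this proves (iii). In types $B$ and $C$, the equations \eqref{cj} have the form \eqref{eqH} with $\gamma_2=1$, and one equation of $(E_\kappa)$ remains.

\textit{Type $C$.} The remaining equation is obtained by dividing by $z$ and setting $z=x$:
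$$x^{2n}+\kappa x^{2n-2}=q_1\big(2\bar R(x)+O(q_1)\big).$$
This is \eqref{equ} with $\rho_0=2\bar R_0$ and $\rho_1=2\bar R_1$. Part (ii) is empty.

\textit{Type $B$.} The remaining equation is
$$x^{2n}+\kappa x^{2n-2}=q_1\big(2x\bar R(x)+q_1\bar S(x)\big).$$
Dividing by $xq_1$, we get \eqref{equ} with the same $\rho_0$ and $\rho_1$. For (ii), put $\kappa=0$ and $x=q_1v$. The equation becomes $2v\bar R_0+\bar S(0)=O(q_1)$. As $\bar R_0\neq0$, it has a holomorphic solution $v$. Then \eqref{cj} gives $\bar H=O(\xi^h)$.

\textit{Type $D$.} The components of $\bar H$ are $c_2,\dots,c_{2n-4}$ and $\overline{\Pf}$, and $c_{2n-2}=\pm\overline{\Pf}{}^{\,2}$. Write $V=\sum_jV_{2j}z^{2j}$, so that $V_2=2\bar R_1+2x\bar R_2+O(q_1)$. The system $(E_\kappa)$ consists of \eqref{cj} for $j\leq n-2$ and the two equations
\begin{align}
x^{2n-2}+\kappa x^{2n-4}&=\pm\overline{\Pf}{}^{\,2}+q_1(V_2+x^2V_4+\cdots),\label{d1}\\
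x\,\overline{\Pf}&=q_1\Phi,\label{d2}
\end{align}
where $\Phi$ is a polynomial. The first is the exact form of \eqref{cj} for $j=n-1$, and the second is the vanishing of the Pfaffian of $M$.

For $x=\xi u$, the equation \eqref{d2} says that $\overline{\Pf}=O(\xi^{h-1})$. Since $h\geq6$, we obtain \eqref{eqH} with $\gamma_2=1$. Substituting into \eqref{d1}, we obtain \eqref{equ} with $\rho_0=2\bar R_1$ and $\rho_1=2\bar R_2$.

For (ii), put $\kappa=0$ and introduce an unknown $v$ by $\overline{\Pf}=\xi^{n-1}v$. Then \eqref{d2} and \eqref{d1} become
$$x=\xi^{n-1}\Phi/v,\qquad\pm v^2+\rho_0=O(\xi).$$
As $\rho_0\neq0$, the implicit function theorem gives two solutions $(x,v)$, holomorphic in $(\bar p,\bar{\mathbf q},\xi)$. For each of them, the remaining equations say that $\bar H=O(\xi^{n-1})$, and $n-1\geq3$. The two systems prescribe different values of $\overline{\Pf}$, so they have no common solution. \qed

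\end{document}
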